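\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bc}{\boxplus_{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal limit theorems for c-free convolution]{Optimal limit theorems for additive c-free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that the c-free and the classical convolutions of an infinitesimal array converge together, provided that the array of second coordinates is infinitesimal and its free convolutions converge weakly. We determine exactly which second arrays have this property. They need not be infinitesimal, and their free convolutions may lose mass at infinity. Under Wang's hypotheses we prove convergence of densities and an optimal bound in total variation. We also show that every $n$-fold c-free convolution power lies within Kolmogorov distance $20/n$ of an infinitely divisible pair, and that the order $1/n$ is optimal.
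\end{abstract}

\subjclass[2020]{Primary: 46L53; Secondary: 46L54, 60F05.}
\keywords{Additive c-free convolution; Limit theorems; Subordination; Uniform approximation.}

\maketitle

\section{Introduction}

Conditionally free (c-free) convolution is an operation on pairs of probability measures on the line. It was defined by Bo\.zejko, Leinert and Speicher \cite{BLS} for compact supports and by Belinschi \cite{Bel} in general. Its basic limit theorem is due to Wang \cite[Theorem 3.5]{W}, and builds on the free and boolean theorems of \cite{BP99,CG08,BW,WB}. Consider a triangular array of pairs $(\mu_{nk},\nu_{nk})$. Assume that both coordinate arrays are infinitesimal, and that the free convolutions of the $\nu_{nk}$ converge weakly. Wang showed that the first coordinates of the c-free convolutions then converge weakly if and only if the classical convolutions of the $\mu_{nk}$ do. Multiplicative and operator-valued analogues appear in \cite{PW,BPV}. To our knowledge, the hypotheses of the additive theorem have not been weakened since.

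Our purpose is to replace the assumptions on the second array by necessary and sufficient ones. Weak convergence of the free convolutions is replaced by vague convergence to a nonzero measure. Infinitesimality is replaced by two mild conditions, which hold automatically if the free convolutions converge weakly and the $\nu_{nk}$ have median zero. In particular, the second coordinate of the limit can be any probability measure. We also show that, with no assumption at all, convergence cannot be decided from the two arrays taken separately. As in \cite{CG08}, we work with subordination functions. They reduce the necessary estimates to the inequalities of Harnack and Schwarz--Pick.

The same method sharpens the conclusion in two ways. The first is a c-free version of the superconvergence theorems of \cite{BV95,BHWZ}. The second is a uniform limit theorem for identically distributed summands, with no hypothesis on their distribution. In the classical case, Arak \cite{Arak} proved that the largest Kolmogorov distance from an $n$-th convolution power to the infinitely divisible laws has order $n^{-2/3}$. For free convolution, Chistyakov and G\"otze \cite{CG20} proved that the distance tends to zero for each fixed measure. Their bounds depend on the measure, and have order $1/n$ when the fourth moment is finite. We prove that the uniform order is exactly $1/n$, for both free and c-free convolution.

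Section 2 collects the analytic tools. In Section 3 we prove the main result (Theorem \ref{main}) and a companion in which the first array is arbitrary (Theorem \ref{dual}). Section 4 treats densities and total variation, and Section 5 contains the uniform theorem.

\section{Setting and Preliminary Facts}

\subsection{Cauchy transforms}

Let $\M$ be the set of Borel probability measures on $\R$, and let $\Cp$ be the open upper half-plane. For a positive measure $\nu$ of mass at most one, put
\[
G_\nu(z)=\int_\R\frac{d\nu(t)}{z-t},\qquad z\in\Cp .
\]
Then $zG_\nu(z)\to\nu(\R)$ as $z\to\infty$ nontangentially. If $\nu\neq0$, the function $F_\nu=1/G_\nu$ satisfies $\Im F_\nu(z)\ge\Im z$. For $\mu\in\M$ we write $E_\mu(z)=z-F_\mu(z)$.

Let $\N$ be the class of analytic functions on $\Cp$ with nonpositive imaginary part. Each $E\in\N$ has a unique representation
\begin{equation}\label{nev}
E(z)=\gamma-az+\int_\R\frac{1+tz}{z-t}\,d\sigma(t),
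\end{equation}
with $\gamma\in\R$, $a=a(E)\ge0$ and $\sigma$ a finite positive measure. Moreover, $E(z)/z\to-a$ nontangentially at infinity. We have $E=E_\mu$ for some $\mu\in\M$ exactly when $a=0$, and we then write $\mu=\nu_\uplus^{\gamma,\sigma}$. Boolean convolution \cite{SW} is defined by $E_{\mu\uplus\mu'}=E_\mu+E_{\mu'}$.

Vague convergence of measures in $\M$ is equivalent to pointwise, and also to locally uniform, convergence of their Cauchy transforms. Thus $\mu_n\to\mu$ weakly in $\M$ if and only if $E_{\mu_n}\to E_\mu$ pointwise. In terms of \eqref{nev}, this means that $\gamma_n\to\gamma$ and $\sigma_n\to\sigma$ weakly.

If $E\in\N$ and $0<\nu(\R)\le1$, then $F_\nu(iy)\sim iy/\nu(\R)$, and hence
\begin{equation}\label{slope}
a(E\circ F_\nu)=a(E)/\nu(\R).
\end{equation}
So for $\rho\in\M$ there is a measure $\rho\vdash\nu\in\M$ with $E_{\rho\vdash\nu}=E_\rho\circ F_\nu$. When $\nu\in\M$, this is Lenczewski's orthogonal convolution \cite{Len}.

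The Schwarz--Pick inequality for $E\in\N$ reads
\begin{equation}\label{SP}
|E(z)-E(w)|^2\le|z-w|^2\,\frac{|\Im E(z)|}{\Im z}\,\frac{|\Im E(w)|}{\Im w}.
\end{equation}

\begin{lem}\label{har}
For each compact set $K\subset\Cp$ there is a constant $C$ such that, for all $E\in\N$, $b\in\R$ and $z,w,u\in K$,
\begin{gather*}
|\Im E(z)|\le C|\Im E(w)|,\qquad |E(z)-E(w)|\le C|z-w|\,|\Im E(u)|,\\
|E(z)-b|\le C|E(w)-b|.
\end{gather*}
\end{lem}

\begin{proof}
The first inequality is Harnack's. Together with \eqref{SP} it gives the second. The third follows from the second with $u=w$, since $|\Im E(w)|\le|E(w)-b|$.
\end{proof}

We note two consequences. A family in $\N$ which is bounded at one point is locally bounded, and hence normal. Also, for $\tau_j\in\M$ and a bounded real sequence $b_j$,
\begin{equation}\label{small}
E_{\tau_j}(i)-b_j\to0\iff\tau_j(\{t:|t-b_j|\ge\eps\})\to0\ \text{ for every }\eps>0.
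\end{equation}
Indeed, along a subsequence on which $b_j\to b$, both sides say that $\tau_j\to\delta_b$.

\subsection{Subordination and c-free convolution}

Free convolution $\boxplus$ adds the functions $\phi_\nu(z)=F_\nu^{-1}(z)-z$, which are defined in truncated cones at infinity \cite{BV93}. The operation $\bc$ on pairs $(\mu,\nu)$ adds both $\phi_\nu$ and $E_\mu\circ F_\nu^{-1}$ \cite[Section 2]{W}. Let
\[
(\mu,\nu)=(\delta_c,\delta_{c'})\bc(\mu_1,\nu_1)\bc\cdots\bc(\mu_m,\nu_m).
\]
By the subordination theorem \cite{Biane,BB07}, there are unique reciprocal Cauchy transforms $\omega_1,\dots,\omega_m$ of probability measures such that $F_\nu=F_{\nu_k}\circ\omega_k$. Evaluating the two additive transforms at $F_\nu(z)$ and continuing analytically, we obtain, for $z\in\Cp$,
\begin{gather}
z=c'+F_\nu(z)+\sum_{k=1}^m\bigl[\omega_k(z)-F_\nu(z)\bigr],\qquad \omega_k-F_\nu=E_{\nu_k}\circ\omega_k,\label{sub}\\
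E_\mu(z)=c+\sum_{k=1}^mE_{\mu_k}(\omega_k(z)).\label{cfree}
\end{gather}
Formula \eqref{cfree} is found in \cite{Bel} and in the proof of \cite[Proposition 2.2]{W}. By \eqref{sub}, we have $\Im z\le\Im\omega_k(z)\le\Im F_\nu(z)$.

Let $\nu^{(k)}$ be the free convolution of $\delta_{c'}$ and the $\nu_j$ with $j\ne k$. Since $\nu=\nu_k\boxplus\nu^{(k)}$, there is a further subordination function $\omega_k'$ with
\begin{equation}\label{two}
F_\nu=F_{\nu^{(k)}}\circ\omega_k',\qquad\omega_k(z)+\omega_k'(z)=z+F_\nu(z).
\end{equation}

The second coordinates contain one redundant parameter. Replace every $\nu_k$ by $\nu_k\uplus\delta_b$, and $c'$ by $c'-(m-1)b$. Then \eqref{sub} holds with the same $\omega_k$ and with $F_\nu-b$ in place of $F_\nu$. Hence the subordination functions, and therefore $\mu$, do not change. \emph{For $m\ge2$ one can thus arrange that $c'=0$ without affecting the first coordinate.}

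\subsection{Infinite divisibility and infinitesimal arrays}

A measure $\nu\in\M$ is $\boxplus$-infinitely divisible if and only if $\phi_\nu$ extends to a function \eqref{nev} with $a=0$ \cite{BV93}. We then write $\nu=\nu_\boxplus^{\gamma,\sigma}$, and we have $F_\nu+\phi_\nu\circ F_\nu=\mathrm{id}$ on $\Cp$. For such $\nu$ and any $\rho\in\M$, the pair $(\rho\vdash\nu,\nu)$ is $\bc$-infinitely divisible \cite[Theorem 4.1]{W}: an $m$-th root is obtained by dividing $E_\rho$ and $\phi_\nu$ by $m$. The classical infinitely divisible law with L\'evy--Hin\v cin parameters $(\gamma,\sigma)$ is denoted by $\nu_*^{\gamma,\sigma}$.

An array $\{\mu_{nk}:n\ge1,\ 1\le k\le k_n\}$ is \emph{infinitesimal} if
\[
\lim_{n\to\infty}\max_k\mu_{nk}(\{t:|t|\ge\eps\})=0\qquad\text{for every }\eps>0.
\]
By \eqref{small}, this is equivalent to $\max_k|E_{\mu_{nk}}(i)|\to0$. We use the following known result.

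\begin{thm}[\cite{BP00,CG08,BW,WB}]\label{known}
Let $\{\mu_{nk}\}$ be infinitesimal and $c_n\in\R$. If the sequence $\delta_{c_n}\star\mu_{n1}\star\cdots\star\mu_{nk_n}$ converges weakly for one of the operations $\star\in\{*,\boxplus,\uplus\}$, then it does so for all three. The limits are $\nu_\star^{\gamma,\sigma}$, with the same $(\gamma,\sigma)$.
\end{thm}

\section{The Main Result and Its Proof}

Consider real constants $c_n,c_n'$ and arrays $\{\mu_{nk}\}$, $\{\nu_{nk}\}$ in $\M$. Put
\begin{align*}
(\mu_n,\nu_n)&=(\delta_{c_n},\delta_{c_n'})\bc(\mu_{n1},\nu_{n1})\bc\cdots\bc(\mu_{nk_n},\nu_{nk_n}),\\
\rho_n&=\delta_{c_n}\uplus\mu_{n1}\uplus\cdots\uplus\mu_{nk_n}.
\end{align*}
We call $(c_n,\mu_{nk})$ the \emph{first array} and $(c_n',\nu_{nk})$ the \emph{second array}. We write $F_n=F_{\nu_n}$, and let $\omega_{nk}$ and $\nu_n^{(k)}$ be as in Section 2.2. Our conditions on the second array are the following.
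\begin{itemize}
\item[(A)] The sequence $\nu_n$ converges vaguely to a nonzero measure $\nu$.
\item[(B)] There is $T>0$ such that $\nu_{nk}([-T,T])+\nu_n^{(k)}([-T,T])\ge1$ for all $n,k$.
\item[(C)] For every $\eps>0$, the number of indices $k$ with $\nu_{nk}(\{|t|\ge\eps\})\ge\eps$ is bounded in $n$.
\end{itemize}
We begin with the analytic meaning of (B).

\begin{lem}\label{bdd}
Assume \textup{(A)}. Then \textup{(B)} holds if and only if $\sup_{n,k}|\omega_{nk}(i)|<\infty$. It holds in each of the following cases:
\begin{enumerate}
\item the family $\{\nu_{nk}\}$ is tight (for instance, infinitesimal);
\item $\nu\in\M$ and the measures $\nu_{nk}$ have uniformly bounded medians.
\end{enumerate}
\end{lem}

\begin{proof}
Finitely many rows affect neither condition. Take any indices $(n_j,l_j)$ with $n_j\to\infty$, and put
\[
\alpha_j=\nu_{n_jl_j},\qquad\beta_j=\nu_{n_j}^{(l_j)},\qquad x_j=\Re\omega_{n_jl_j}(i).
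\]
The numbers $\Im\omega_{n_jl_j}(i)\le\Im F_{n_j}(i)$ are bounded by (A). After passing to a subsequence, we may therefore assume that $\omega_{n_jl_j}-x_j\to\omega$ locally uniformly. By \eqref{two}, $\omega'_{n_jl_j}+x_j\to\omega'=z+F_\nu-\omega$. We may also assume that the translates $\alpha_j(\cdot+x_j)$ and $\beta_j(\cdot-x_j)$ converge vaguely to measures $\alpha$ and $\beta$. Then $G_\nu=G_\alpha\circ\omega=G_\beta\circ\omega'$, so that
\[
\omega(z)\,G_\alpha(\omega(z))+\omega'(z)\,G_\beta(\omega'(z))=1+zG_\nu(z).
\]
Both $\Im\omega(z)$ and $\Im\omega'(z)$ are at least $\Im z$. Hence, by \eqref{nev}, $\omega(iy)$ and $\omega'(iy)$ tend to infinity nontangentially as $y\to\infty$. It follows that
\begin{equation}\label{mass}
\alpha(\R)+\beta(\R)=1+\nu(\R)>1.
\end{equation}
In particular, for some $T_0$ and all large $j$,
\begin{equation}\label{lumps}
\alpha_j([x_j-T_0,x_j+T_0])+\beta_j([-x_j-T_0,-x_j+T_0])>1.
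\end{equation}

Suppose that the numbers $\omega_{nk}(i)$ are bounded and (B) fails. Choose $(n_j,l_j)$ violating (B) with $T=j$. As $x_j$ is bounded, this contradicts \eqref{lumps}.

Suppose next that the numbers $\omega_{nk}(i)$ are unbounded. Choose the indices so that $|x_j|\to\infty$. If (B) held, then (B) and \eqref{lumps} would give $\alpha_j+\beta_j$ a total mass greater than $2$. So (B) fails. Case (1) is excluded as well, because $\alpha\neq0$ by \eqref{mass}. Finally, if $\nu\in\M$, then $\alpha\in\M$ by \eqref{mass}. The medians of $\alpha_j$ then stay at bounded distance from $x_j$, which excludes case (2).
\end{proof}

Call a bounded real array $\{b_{nk}\}$ a \emph{centering} if, for every $\eps>0$, the number of indices $k$ with $\nu_{nk}(\{|t-b_{nk}|\ge\eps\})\ge\eps$ is bounded in $n$. Thus (C) says that zero is a centering. Put
\[
e_{nk}=|E_{\nu_{nk}}(i)-b_{nk}|,\qquad s_{nk}=|\Im E_{\mu_{nk}}(i)|.
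\]
By \eqref{small}, a bounded array is a centering if and only if $\sup_n\#\{k:e_{nk}\ge\eps\}<\infty$ for every $\eps>0$.

\begin{lem}\label{cent}
Assume \textup{(A)} and \textup{(B)}. Then the numbers $E_{\nu_{nk}}(i)$ are bounded, and their real parts form a centering. Any bounded array of medians of the $\nu_{nk}$ is also a centering.
\end{lem}

\begin{proof}
By Lemma \ref{bdd}, the points $\omega_{nk}(i)$ lie in a compact subset of $\Cp$. By \eqref{sub}, the numbers $E_{\nu_{nk}}(\omega_{nk}(i))$ are bounded, and
\[
\sum_k|\Im E_{\nu_{nk}}(\omega_{nk}(i))|=\Im F_n(i)-1.
\]
Lemma \ref{har} now shows that $E_{\nu_{nk}}(i)$ and $\sum_k|\Im E_{\nu_{nk}}(i)|$ are bounded. This proves the first assertion. For the second, note that if $\tau(\{|t-b|\ge\eps\})<\eps<1/2$, then every median of $\tau$ is within $\eps$ of $b$.
\end{proof}

Given a centering, define $\rho_n^b\in\M$ by
\[
E_{\rho_n^b}(z)=c_n+\sum_kE_{\mu_{nk}}(z+b_{nk}).
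\]
For the zero centering this is $\rho_n$. The next result asks only that, in each pair, one of the two coordinates be small.

\begin{prop}\label{comp}
Assume \textup{(A)} and \textup{(B)}, let $\{b_{nk}\}$ be a centering, and suppose that
\begin{equation}\label{either}
\lim_{n\to\infty}\max_k\min\{s_{nk},e_{nk}\}=0.
\end{equation}
Then $\mu_n$ converges weakly if and only if $\rho_n^b$ does. If $\rho_n^b\to\rho$, then $\mu_n\to\rho\vdash\nu$.
\end{prop}

\begin{proof}
Fix $z\in\Cp$. By Lemmas \ref{har} and \ref{bdd}, all the points $\omega_{nk}(z)$ and $F_n(z)+b_{nk}$ lie in one compact subset of $\Cp$. By \eqref{sub} and Lemma \ref{har},
\[
|\omega_{nk}(z)-F_n(z)-b_{nk}|=|E_{\nu_{nk}}(\omega_{nk}(z))-b_{nk}|\le Ce_{nk}.
\]
Applying Lemma \ref{har} to each term of \eqref{cfree}, we obtain
\begin{equation}\label{key}
\bigl|E_{\mu_n}(z)-E_{\rho_n^b}(F_n(z))\bigr|\le C'\sum_ks_{nk}e_{nk},
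\end{equation}
where $C'$ does not depend on $n$.

By Harnack's inequality, $\sum_ks_{nk}$ is comparable both to $|\Im E_{\mu_n}(i)|$ and to $|\Im E_{\rho_n^b}(i)|$. It is therefore bounded, say by $L$, if either sequence of measures converges. Assume this, and let $\eps>0$. The indices with $e_{nk}<\eps$ contribute at most $\eps L$ to the sum in \eqref{key}. The other indices are bounded in number. On them $e_{nk}$ is bounded by Lemma \ref{cent}, and $s_{nk}\to0$ uniformly by \eqref{either}. Hence the right side of \eqref{key} tends to zero.

If $\rho_n^b\to\rho$, we conclude that $E_{\mu_n}\to E_\rho\circ F_\nu$, that is, $\mu_n\to\rho\vdash\nu$. Conversely, let $\mu_n\to\mu\in\M$. Then $E_{\rho_n^b}(F_n(i))$ is bounded, so the functions $E_{\rho_n^b}$ are locally bounded. Every cluster point $\Psi\in\N$ satisfies $\Psi\circ F_\nu=E_\mu$. Since $F_\nu$ has open range, $\Psi$ is unique. By \eqref{slope}, $a(\Psi)=0$. Thus $\rho_n^b$ converges weakly.
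\end{proof}

For an infinitesimal first array, this gives a criterion of L\'evy--Hin\v cin type. Put
\[
a_{nk}=\int_{|t|<1}t\,d\mu_{nk}(t),\qquad d\mu_{nk}^\circ(t)=d\mu_{nk}(t+a_{nk}).
\]
Define numbers $\gamma_n$ and finite measures $\sigma_n$ by
\begin{align*}
\gamma_n&=c_n+\sum_k\Bigl[a_{nk}+\int_\R\frac{t\,\bigl(1-b_{nk}(t-b_{nk})\bigr)}{1+(t-b_{nk})^2}\,d\mu_{nk}^\circ(t)\Bigr],\\
\int_\R h\,d\sigma_n&=\sum_k\int_\R h(t-b_{nk})\,\frac{t^2}{1+(t-b_{nk})^2}\,d\mu_{nk}^\circ(t),
\end{align*}
where $h$ is bounded and continuous. When $b_{nk}=0$, these are the quantities in \cite[Theorem 3.5(5)]{W}.

\begin{prop}\label{LK}
Assume \textup{(A)} and \textup{(B)}, let $\{b_{nk}\}$ be a centering, and let $\{\mu_{nk}\}$ be infinitesimal. Then $\mu_n$ converges weakly if and only if $\gamma_n$ converges to some $\gamma\in\R$ and $\sigma_n$ converges weakly to some finite measure $\sigma$. The limit is $\nu_\uplus^{\gamma,\sigma}\vdash\nu$.
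\end{prop}

\begin{proof}
Following \cite{BW}, consider the functions
\[
f_{nk}(w)=\int_\R\frac{tw}{w-t}\,d\mu_{nk}^\circ(t),
\]
which belong to $\N$, and let $m_{nk}=|\Im f_{nk}(i)|$. Both $a_{nk}$ and $m_{nk}$ tend to zero uniformly in $k$. For large $n$ we have $|\Re f_{nk}(i)|\le9m_{nk}$; see \cite{BW}, or the discussion before \cite[Lemma 3.3]{W}. By Lemma \ref{har}, $f_{nk}=O(m_{nk})$ on compact sets. The identities
\[
E_{\mu_{nk}}(w)=a_{nk}+E_{\mu_{nk}^\circ}(w-a_{nk}),\qquad E_{\mu_{nk}^\circ}(w)=\frac{f_{nk}(w)}{1+f_{nk}(w)/w}
\]
then give $E_{\mu_{nk}}(w)=a_{nk}+f_{nk}(w)+o(1)m_{nk}$, uniformly in $k$ and on compact sets. For $s=t-b$ we have
\[
\frac{t(z+b)}{z+b-t}=\frac{t(1-bs)}{1+s^2}+\frac{1+sz}{z-s}\cdot\frac{t^2}{1+s^2}.
\]
Consequently,
\[
E_{\rho_n^b}(z)=\gamma_n+\int_\R\frac{1+sz}{z-s}\,d\sigma_n(s)+o(1)\sum_km_{nk}.
\]
For large $n$, the quantities $\sum_km_{nk}$, $\sigma_n(\R)$ and $|\Im E_{\rho_n^b}(i)|$ are comparable. So the error term tends to zero if either $\rho_n^b$ or $\sigma_n$ converges. The result follows from Proposition \ref{comp}, since $\max_ks_{nk}\to0$.
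\end{proof}

We come to the main theorem. By the last remark of Section 2.2, the normalization $c_n'=o(k_n)$ in its statement is no loss of generality.

\begin{thm}\label{main}
Fix a second array with $k_n\to\infty$ and $c_n'=o(k_n)$. The following statements are equivalent.
\begin{enumerate}
\item Conditions \textup{(A)}, \textup{(B)} and \textup{(C)} hold.
\item For every infinitesimal first array, $\mu_n$ converges weakly if and only if the sequence $\delta_{c_n}*\mu_{n1}*\cdots*\mu_{nk_n}$ converges weakly.
\item For every infinitesimal first array, weak convergence of $\delta_{c_n}*\mu_{n1}*\cdots*\mu_{nk_n}$ implies weak convergence of $\mu_n$.
\end{enumerate}
In this case, if the classical limit is $\nu_*^{\gamma,\sigma}$, then $\mu_n\to\nu_\uplus^{\gamma,\sigma}\vdash\nu$. Statement \textup{(1)} implies \textup{(2)} and this formula without any assumption on $k_n$ or $c_n'$.
\end{thm}

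\begin{proof}
If (1) holds, Proposition \ref{comp} with $b_{nk}=0$ and Theorem \ref{known} give (2) and the formula for the limit. Clearly (2) implies (3).

Assume (3). By Theorem \ref{known}, $\mu_n$ converges whenever the first array is infinitesimal and $\rho_n$ converges. We apply this to two families of first arrays, always with $c_n=0$. All subsequences $\{n_j\}$ below are chosen to omit infinitely many integers.

\emph{Step 1: the numbers $\omega_{nk}(i)$ are bounded.} Otherwise there are indices $(n_j,l_j)$ such that $w_j=\omega_{n_jl_j}(i)\to\infty$. For $w=x+iy\in\Cp$, taking $t=x$ and $t\to\infty$ shows that
\[
\sup_{t\in\R}\frac{(1+t^2)\,y}{|w-t|^2}\ge\max\{x^2/y,\,y\}\ge|w|/\sqrt2.
\]
Hence there are $t_j\in\R$ and $\eps_j\downarrow0$, after thinning the subsequence, for which
\[
E_j(w)=\eps_j\,\frac{1+t_jw}{w-t_j}\qquad\text{satisfies}\qquad\Im E_j(w_j)=-1.
\]
Define $\mu_{n_jl_j}$ by $E_{\mu_{n_jl_j}}=E_j$, and let all other $\mu_{nk}$ equal $\delta_0$. Since $E_j(i)=-i\eps_j$, this array is infinitesimal and $\rho_n\to\delta_0$. But by \eqref{cfree}, $\Im E_{\mu_n}(i)$ equals $-1$ on the subsequence and $0$ off it. This is a contradiction.

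\emph{Step 2: almost all $\omega_{nk}$ have a common limit.} Given nonempty sets $S_n\subset\{1,\dots,k_n\}$, let $\mu_{nk}$ be the symmetric Bernoulli law on $\pm|S_n|^{-1/2}$ for $k\in S_n$, and let $\mu_{nk}=\delta_0$ otherwise. Then
\begin{equation}\label{test}
E_{\rho_n}(z)=\frac1z,\qquad E_{\mu_n}(z)=\frac1{|S_n|}\sum_{k\in S_n}\frac1{\omega_{nk}(z)}.
\end{equation}
These averages must converge whenever $|S_n|\to\infty$. Let $g(z)$ be their limit when every $S_n$ is the full row.

Fix $z$ and $\eps>0$, and suppose that $\#\{k:|1/\omega_{nk}(z)-g(z)|\ge\eps\}$ is unbounded. Then there are $\zeta\in\{\pm1,\pm i\}$ and sets $S_{n_j}$ with $|S_{n_j}|\to\infty$ such that
\[
\Re\bigl[\zeta\bigl(1/\omega_{n_jk}(z)-g(z)\bigr)\bigr]\ge\eps/2,\qquad k\in S_{n_j}.
\]
Taking full rows for the other values of $n$ makes \eqref{test} diverge. So the count is bounded.

By Step 1 and Lemma \ref{har}, the points $\omega_{nk}(z)$ lie in a compact subset of $\Cp$. Since $k_n\to\infty$, it follows that $\omega(z)=1/g(z)$ belongs to this set, and that
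\begin{equation}\label{most}
\sup_n\#\{k:|\omega_{nk}(z)-\omega(z)|\ge\eps\}<\infty\qquad\text{for every }\eps>0.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{sub}, Step 1 and \eqref{most},
\[
F_n(z)=\frac1{k_n-1}\Bigl[c_n'-z+\sum_k\omega_{nk}(z)\Bigr]\longrightarrow\omega(z).
\]
Thus $G_{\nu_n}$ converges to a nonzero function, which is (A). Condition (B) follows from Step 1 and Lemma \ref{bdd}. Finally, \eqref{sub} and Lemma \ref{har} give
\begin{equation}\label{back}
|E_{\nu_{nk}}(i)|\le C\,|\omega_{nk}(i)-F_n(i)|.
\end{equation}
Together with \eqref{most} and \eqref{small}, this yields (C).
\end{proof}

Wang's hypotheses imply (A), (B) and (C) by Lemma \ref{bdd}, so Theorem \ref{main} contains \cite[Theorem 3.5]{W}. When $\nu_n$ converges weakly, Lemmas \ref{bdd} and \ref{cent} give the following simple form.

\begin{cor}
Suppose that $\nu_n\to\nu\in\M$ weakly, and that the $\nu_{nk}$ have uniformly bounded medians $b_{nk}$. Then the criterion of Proposition \ref{LK} holds for every infinitesimal first array. If $\max_k|b_{nk}|\to0$, then statement \textup{(2)} of Theorem \ref{main} holds.
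\end{cor}

Infinitesimality can instead be dropped from the first array. The comparison is then with boolean convolution, and the exact hypothesis can again be identified.

\begin{thm}\label{dual}
Fix a second array with $k_n\to\infty$ and $c_n'=o(k_n)$. The following statements are equivalent.
\begin{enumerate}
\item The array $\{\nu_{nk}\}$ is infinitesimal and \textup{(A)} holds.
\item For every first array, infinitesimal or not, $\mu_n$ converges weakly if and only if $\rho_n$ does.
\end{enumerate}
In this case $\rho_n\to\rho$ implies $\mu_n\to\rho\vdash\nu$. Statement \textup{(1)} implies \textup{(2)} and this formula without any assumption on $k_n$ or $c_n'$.
\end{thm}

\begin{proof}
Under (1), condition (B) holds by Lemma \ref{bdd}, and $\max_ke_{nk}\to0$ for $b_{nk}=0$. So Proposition \ref{comp} applies.

Assume (2). Then (A), (B) and (C) hold by Theorems \ref{known} and \ref{main}. If $\{\nu_{nk}\}$ is not infinitesimal, \eqref{back} provides indices $(n_j,l_j)$ for which $\omega_{n_jl_j}(i)$ stays away from $F_\nu(i)$. In \eqref{test}, take $S_{n_j}=\{l_j\}$, and take full rows for the infinitely many other $n$. Along the latter, $E_{\mu_n}(i)\to1/F_\nu(i)$, as in the preceding proof. Hence $\mu_n$ diverges although $\rho_n$ is constant, contrary to (2).
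\end{proof}

\begin{exa}
Take $c_n'=0$, $\nu_{n1}=\nu$ and $\nu_{nk}=\delta_0$ for $k>1$. Conditions (A), (B) and (C) hold for every $\nu\in\M$. Thus every pair $(\rho\vdash\nu,\nu)$ occurs as a limit in Theorem \ref{main}.

Mass can also be lost. Let $0<\theta<1$, $k_n=n$, $c_n'=0$ and $\nu_{nk}=(1-\theta/n)\delta_0+(\theta/n)\delta_n$. By \eqref{sub}, the common value $w=\omega_{nk}(z)$ solves
\[
w+\frac{(n-1)\theta w}{w-n+\theta}=z.
\]
By \eqref{SP}, this equation has only one solution in $\Cp$. Its left side tends to $(1-\theta)w$, so Hurwitz's theorem gives $\omega_{nk}(z)\to z/(1-\theta)$. The function $F_n$ has the same limit. The three conditions therefore hold with $\nu=(1-\theta)\delta_0$.
\end{exa}

\begin{exa}
Without (A), there is no criterion in terms of the two arrays taken separately, even if both are infinitesimal. Define $\alpha_n$ by $E_{\alpha_n}(w)=1/(w-n)$, so that $\alpha_n\to\delta_0$. Let $k_n=n^2+1$, $c_n=0$, $c_n'=-n$, $\nu_{n1}=\alpha_n$, and $\nu_{nk}=\delta_0$ for $k>1$. Then $\omega_{n1}(z)=z+n$ and $\omega_{n2}(z)=z+n-1/z$.

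Let one entry in the $n$-th row of the first array be $\alpha_n$, and let the others be $\delta_0$. If $\alpha_n$ is in position $1$, then $E_{\mu_n}(z)=1/z$. If it is in position $2$, then $E_{\mu_n}(z)=z/(z^2-1)$. Each fixed choice gives convergence, while alternating between them gives divergence. These first arrays differ only by permutations within rows, and their classical convolutions all converge to $\delta_0$.
\end{exa}

\section{Application to the Convergence of Densities}

In this section $\{\nu_{nk}\}$ is infinitesimal and $\nu_n\to\nu\in\M$ weakly, as in \cite{W}. Then $\nu$ is $\boxplus$-infinitely divisible. The function $F_\nu$ extends continuously to $\Cp\cup\R$, and analytically across the open set
\[
U=\{x\in\R:\Im F_\nu(x)>0\};
\]
see \cite{BB05} and \cite[Section 2]{BHWZ}. This is the set on which $\nu$ has a finite positive density. We write $d_{\mathrm{TV}}(\mu,\mu')=\sup_S|\mu(S)-\mu'(S)|$, where $S$ runs over the Borel sets. When $\mu_{nk}=\nu_{nk}$ and $c_n=c_n'$, part (1) below is the theorem of Bercovici, Ho, Wang and Zhong \cite{BHWZ}, whose inversion argument we adapt.

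\begin{thm}
Let the first array be arbitrary, and suppose that $\mu_n$ converges weakly to a measure $\mu\in\M$ which is not a point mass.
\begin{enumerate}
\item On each compact interval in $U$, the measures $\mu$ and $\mu_n$, for large $n$, have real-analytic densities. These densities converge uniformly there, together with all their derivatives.
\item We have $\limsup_nd_{\mathrm{TV}}(\mu_n,\mu)\le\mu(\R\setminus U)$.
\item Every such pair $(\mu,\nu)$ is the limit for some pair of infinitesimal arrays with $d_{\mathrm{TV}}(\mu_n,\mu)\to\mu(\R\setminus U)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{dual}, $\rho_n\to\rho$ and $\mu=\rho\vdash\nu$. Since $\mu$ is not a point mass, $\Im E_\rho<0$ on $\Cp$. By Theorem \ref{known}, $c_n'+\sum_kE_{\nu_{nk}}\to\phi_\nu$. In particular, the sums $\sum_k|\Im E_{\nu_{nk}}(i)|$ and $\sum_ks_{nk}$ are bounded.

We use a standard consequence of Rouch\'e's theorem. If analytic functions tend uniformly to the identity near a compact convex set, then eventually they are injective near that set, their inverses are defined on it, and the inverses tend uniformly to the identity.

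Fix $x\in U$. Choose an open rectangle $W$ containing the segment $[x,x+i]$, such that $F_\nu$ is analytic near $\overline W$ and maps $\overline W$ into an open disc $B$ with $\overline B\subset\Cp$. For large $n$, each $F_{\nu_{nk}}$ has an inverse $\psi_{nk}$ on $B$, and $\psi_{nk}\to\mathrm{id}$ uniformly on $B$ and in $k$. By Lemma \ref{har}, uniformly on $B$,
\begin{align*}
H_n(w)&:=w+c_n'+\sum_kE_{\nu_{nk}}(\psi_{nk}(w))\longrightarrow H(w):=w+\phi_\nu(w),\\
\Phi_n(w)&:=c_n+\sum_kE_{\mu_{nk}}(\psi_{nk}(w))\longrightarrow E_\rho(w).
\end{align*}
Thus $H_n\circ F_\nu\to\mathrm{id}$ on $W$. Let $\chi_n$ be its inverse on a smaller open rectangle $W'\supset[x,x+i]$, and put $\widetilde F_n=F_\nu\circ\chi_n$. Then $H_n\circ\widetilde F_n=\mathrm{id}$, and $\widetilde F_n\to F_\nu$ uniformly on $W'$.

Let $D$ be a small disc about $x+i$. By \eqref{sub} and Lemma \ref{bdd}, both $F_n$ and $\omega_{nk}$ tend to $F_\nu$ uniformly on $D$ and in $k$. So for large $n$ we have $\omega_{nk}=\psi_{nk}\circ F_n$ on $D$. Then \eqref{sub} and \eqref{cfree} give $H_n\circ F_n=\mathrm{id}$ and $E_{\mu_n}=\Phi_n\circ F_n$ on $D$. Since $H'(F_\nu(x+i))\ne0$, the functions $H_n$ are eventually injective on a fixed neighborhood of $F_\nu(x+i)$. Hence $F_n=\widetilde F_n$ on $D$, provided that $D$ is small enough. By the identity theorem,
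\[
F_{\mu_n}(z)=z-\Phi_n(\widetilde F_n(z)),\qquad z\in W'\cap\Cp .
\]
The right side is analytic on $W'$. It converges uniformly to $z-E_\rho(F_\nu(z))$, which does not vanish at $x$. So the functions $G_{\mu_n}$ extend to a fixed disc about $x$ and converge uniformly there. Stieltjes inversion and Cauchy's estimates prove (1).

For a compact set $K\subset U$, part (1) gives $\mu(S)-\mu_n(S)\le\mu(\R\setminus K)+o(1)$, uniformly in $S$. This proves (2).

For (3), take $k_n=n$, $c_n'=0$ and $\phi_{\nu_{nk}}=\phi_\nu/n$. Choose finitely supported measures $\tau_n\to\rho$, and let $E_{\mu_{nk}}=E_{\tau_n}/n$. Both arrays are infinitesimal, $\nu_n=\nu$, and $\mu_n\to\mu$ whenever $c_n\to0$. By \eqref{sub} and \eqref{cfree},
\[
F_{\mu_n}(z)=z-E_{\tau_n}(\omega_n(z))-c_n,\qquad\omega_n(z)=\Bigl(1-\frac1n\Bigr)F_\nu(z)+\frac zn .
\]
The function $\omega_n$ is real on $\R\setminus U$, and $E_{\tau_n}$ is a real rational function. A nonconstant self-map of $\Cp$ takes a given boundary value only on a Lebesgue null set. Hence $G_{\mu_n}$ has finite real boundary values almost everywhere on $\R\setminus U$. The absolutely continuous part of $\mu_n$ therefore vanishes on this set.

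The singular part of $\mu_n$ is carried by the Borel set $N_n$ on which $z-E_{\tau_n}(\omega_n(z))$ has boundary value $c_n$. As in the Aronszajn--Donoghue theory of rank one perturbations, different values of $c_n$ give disjoint sets. We can thus choose $|c_n|<1/n$ with $\mu(N_n)=0$. The set $\R\setminus(U\cup N_n)$ then has $\mu_n$-measure zero and $\mu$-measure $\mu(\R\setminus U)$. In view of (2), this proves (3).
\end{proof}

Consider, for example, the c-free central limit law of \cite[Theorem 4.3]{BLS}. Here $\nu$ is the centered semicircle law of variance $\beta^2>0$, and $F_\mu(z)=z-\alpha^2G_\nu(z)$ with $\alpha>0$. We have $U=(-2\beta,2\beta)$, and $\mu$ has mass outside $U$, in the form of two atoms, exactly when $\alpha^2>2\beta^2$. So convergence in total variation is automatic if and only if $\alpha^2\le2\beta^2$.

\section{Uniform Approximation}

When the second coordinates in a row are equal, there is a statement that needs neither infinitesimality nor convergence. Let $\Delta$ denote the Kolmogorov distance, that is, the uniform distance between distribution functions.

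\begin{thm}\label{unif}
Let $\mu_1,\dots,\mu_n,\tau\in\M$ be arbitrary, and let
\[
(\mu,\nu)=(\mu_1,\tau)\bc\cdots\bc(\mu_n,\tau).
\]
There is $\lambda\in\M$ such that the pair $(\mu,\lambda)$ is $\bc$-infinitely divisible and $\Delta(\nu,\lambda)\le20/n$.
\end{thm}

\begin{proof}
All the subordination functions equal one function $\omega$. By \eqref{sub},
\begin{equation}\label{iid}
z=\omega(z)+(n-1)E_\tau(\omega(z)),\qquad n\,\omega(z)=(n-1)F_\nu(z)+z.
\end{equation}
It is known that $\omega$ is the reciprocal Cauchy transform of a $\boxplus$-infinitely divisible law; see \cite{BN} and \cite[Section 3]{CG20}. We use a real translate of $\omega$. For $b\in\R$, define $\lambda$ by $F_\lambda=\omega-b$. Then
\[
\phi_\lambda(w)=b+(n-1)E_\tau(w+b),\qquad E_\mu=\sum_kE_{\mu_k}(F_\lambda+b).
\]
By Section 2.3, the pair $(\mu,\lambda)$ is infinitely divisible for every $b$. It remains to choose $b$. Since $\Delta\le1$, we may assume that $n>20$.

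By \eqref{iid}, $(n-1)|\Im E_\tau(\omega)|\le\Im\omega$. Hence \eqref{SP} and the first identity in \eqref{iid} give $|z_1-z_2|\le2|\omega(z_1)-\omega(z_2)|$. The second identity then yields
\[
|F_\nu(z_1)-F_\nu(z_2)|\ge\kappa|z_1-z_2|,\qquad\kappa=\frac{n-2}{2(n-1)}.
\]
In particular, a minimizing sequence for $|F_\nu|$ on $\Cp$ is bounded. Let $x_0$ be one of its cluster points. It is real, because $F_\nu$ is open and has no zeros. Letting $z_2\to x_0$ along the sequence, we get
\[
\kappa|z-x_0|\le|F_\nu(z)|+\inf|F_\nu|\le2|F_\nu(z)|.
\]

Choose $b=x_0/n$, and translate both $\nu$ and $\lambda$ by $-x_0$. Keeping the same names for the translated measures, we have $nF_\lambda(z)=(n-1)F_\nu(z)+z$. Moreover, $g(z)=zG_\nu(z)$ satisfies $|g|\le2/\kappa\le17/4$ on all of $\Cp$. Therefore
\[
h(z):=z\,[G_\lambda(z)-G_\nu(z)]=\frac{ng(z)}{n-1+g(z)}-g(z)=\frac{g(z)(1-g(z))}{n-1+g(z)}
\]
satisfies
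\begin{equation}\label{arc}
|h(z)|\le\frac{(17/4)(21/4)}{n-21/4}\le\frac{30}n,\qquad z\in\Cp .
\end{equation}

On the imaginary axis we need an integrable bound. We have
\[
g(iy)=\int_\R\frac{y^2-ity}{y^2+t^2}\,d\nu(t),
\]
so $\Re g(iy)\ge0$ and $|g(iy)|\le1$. Thus $n-1\le|n-1+g(iy)|\le n$, and
\[
|\Im h(iy)|=\Bigl|\frac{n(n-1)}{|n-1+g(iy)|^2}-1\Bigr|\,|\Im g(iy)|\le\frac{|\Im g(iy)|}{n-1}.
\]
By Fubini's theorem,
\begin{equation}\label{axis}
\int_0^\infty|\Im h(iy)|\,\frac{dy}y\le\frac1{n-1}\int_\R\int_0^\infty\frac{|t|\,dy}{y^2+t^2}\,d\nu(t)\le\frac\pi{2(n-1)}.
\end{equation}

Now consider the harmonic function
\[
u(z)=\int_\R\arg(z-t)\,d(\lambda-\nu)(t).
\]
Its differential is $\Im[h(z)\,dz/z]$, and $u(iy)\to0$ as $y\to\infty$. Integrate down the imaginary axis to $i|z|$, and then along a circular arc to $z$. By \eqref{axis} and \eqref{arc},
\[
|u(z)|\le\frac\pi{2(n-1)}+\frac\pi2\cdot\frac{30}n\le\frac{20\pi}n .
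\]
If $x$ is not an atom of $\lambda$ or $\nu$, then $u(x+iy)\to\pi(\lambda-\nu)((x,\infty))$ as $y\downarrow0$. Hence $\Delta(\nu,\lambda)\le20/n$.
\end{proof}

\begin{prop}\label{low}
There is an absolute constant $c>0$ with the following property. If $\tau$ is a symmetric Bernoulli law and $\lambda$ is $\boxplus$-infinitely divisible, then $\Delta(\tau^{\boxplus n},\lambda)\ge c/n$ for all $n$.
\end{prop}

\begin{proof}
By scaling, we may assume that $E_\tau(w)=1/(nw)$. Let $\nu=\tau^{\boxplus n}$ and $\delta=\Delta(\nu,\lambda)$. We may suppose that $\delta$ is smaller than a suitable absolute constant. For $s\in\{2,3\}$ put
\[
z_s=i\Bigl(s-\frac{n-1}{ns}\Bigr),\qquad y_s=s+\frac1{ns}.
\]
Solving the quadratic equation in \eqref{iid} gives $\omega(z_s)=is$, and hence $F_\nu(z_s)=iy_s$. Integration by parts gives $|G_\lambda(z)-G_\nu(z)|\le\pi\delta/\Im z$. So $w_s=F_\lambda(z_s)$ equals $iy_s+O(\delta)$, and
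\[
\phi_\lambda(w_s)=z_s-w_s=-i/s+O(\delta),
\]
with absolute implied constants. By Lemma \ref{har}, also $\phi_\lambda(iy_s)=-i/s+O(\delta)$. Thus
\[
y_s\,|\Im\phi_\lambda(iy_s)|=1+\frac1{ns^2}+O(\delta).
\]
On the other hand, \eqref{nev} shows that
\[
y\,|\Im\phi_\lambda(iy)|=\int_\R\frac{(1+t^2)y^2}{y^2+t^2}\,d\sigma(t)
\]
is nondecreasing in $y$. Since $y_2<y_3$, we obtain $1/(4n)\le1/(9n)+O(\delta)$, as required.
\end{proof}

Measure the distance between two pairs by the larger of the Kolmogorov distances between their coordinates. Theorem \ref{unif} and Proposition \ref{low} then give the c-free and free counterparts of Arak's theorem.

\begin{cor}
The supremum, over all pairs, of the distance from the $n$-th c-free convolution power to the $\bc$-infinitely divisible pairs lies between $c/n$ and $20/n$. Likewise,
\[
\frac cn\le\sup_{\tau\in\M}\ \inf_{\gamma,\sigma}\ \Delta\bigl(\tau^{\boxplus n},\nu_\boxplus^{\gamma,\sigma}\bigr)\le\frac{20}n .
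\]
\end{cor}

The equality of the second coordinates is used in an essential way in the proof of Theorem \ref{unif}. We do not know whether a uniform approximation by infinitely divisible pairs holds for general infinitesimal arrays.

\end{document}
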